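# A short heat kernel proof of uniformization for Kähler manifolds of maximal volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete Kähler manifold with nonnegative bisectional curvature and Euclidean volume growth is biholomorphic to $\mathbb C^n$. A time integral of the heat kernel is a strictly plurisubharmonic function of logarithmic growth. With weights made from this function, Hörmander's estimate gives a proper embedding and a contracting holomorphic vector field. Linear algebra finishes the proof.

## 1. Introduction

Chen, Tang and Zhu [CTZ] proved that a complete noncompact Kähler surface is biholomorphic to $\mathbb C^2$ if its bisectional curvature is positive and bounded, its volume growth is Euclidean, and its scalar curvature tends to zero on average. We prove the following statement, whose case $n=2$ contains theirs.

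**Theorem.** *Let $(M,g)$ be a connected complete Kähler manifold of complex dimension $n$ with nonnegative holomorphic bisectional curvature. Suppose that $\operatorname{Vol}B(p,R)\ge\theta R^{2n}$ for some $p\in M$, some $\theta>0$ and all $R>0$. Then there is a biholomorphism $M\to\mathbb C^n$ whose components have polynomial growth.*

### Previous results

- The proof in [CTZ] uses singularity analysis of the Ricci flow, Mok's compactification method [M], and theorems of Freedman and Ramanujam. The published version removes the decay hypothesis.
- Chau and Tam [CT] treated all dimensions, assuming bounded curvature, by studying the long-time behaviour of the Kähler–Ricci flow.
- The Theorem as stated is due to Liu [L3]. His proof uses Cheeger–Colding theory and his work on the finite generation conjecture [L2]. Lee and Tam [LT] gave another proof by flow methods, building on [CT].
- Without a volume hypothesis, Datar, Pingali and Seshadri [DPS1] treated surfaces of positive sectional curvature. For positive bisectional curvature their result, as refined by Wu [W], assumes strong Steinness and simple connectivity at infinity.

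The paper [DPS2] announces a proof of Yau's full uniformization conjecture for surfaces, and reports a claimed proof by OpenAI in all dimensions. We have not seen those two arguments, so our comparison is with the proofs listed above.

### What is new

Our contribution is the proof. It uses no nonlinear flow, Gromov–Hausdorff limit, finite generation theorem, compactification or topological classification. To our knowledge, two steps are new.

1. **An explicit weight** (Lemma 1). If $H$ is the heat kernel with pole $y$, then
$$x\longmapsto\int_1^\infty t^{n-1}\big(H(y,t)-H(x,t)\big)\,dt$$
is a strictly plurisubharmonic exhaustion of logarithmic growth.
2. **A global contracting vector field from one $\bar\partial$-equation** (Propositions 5 and 6). We allow the field to grow slightly faster than linearly. Since the degrees of holomorphic functions form a discrete set, this loss is harmless, and no limit of vector fields is needed.

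The idea of finding a contracting field by solving $\bar\partial$ in the tangent bundle is Liu's [L3]. Partial traces of the Cao–Ni inequality, used in Lemma 1, also underlie Ni's monotonicity formula [N1]. Lemma 4 is a form of Ni's entropy computation [N2]. Lemma 7 is a variant of the Poincaré–Dulac argument.

## 2. Conventions and standard tools

Since $\operatorname{Ric}\ge0$, volume comparison gives $\theta R^{2n}\le \operatorname{Vol}B(x,R)\le CR^{2n}$ for all $x$ and $R$. Positive constants $c,C$ depend only on $n$ and $\theta$, and on the parameters $d,\delta$ where these occur. In particular, **they do not change when $g$ is multiplied by a constant.** Integrals without a domain are over $M$, with respect to volume.

Put $r_y=\operatorname{dist}(y,\cdot)$ and $\rho_y=1+r_y^2$. Let $H_y(x,t)$ be the heat kernel of the Riemannian Laplacian $\Delta$ with pole $y$. We omit the subscript when the base point is clear.

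For a real function $u$ and a real unit vector $e$, the Levi form is
$$Lu(e)=\nabla^2u(e,e)+\nabla^2u(Je,Je).$$
Inequalities for $Lu$ are meant for all unit $e$. If $e_1,Je_1,\dots,e_n,Je_n$ is an orthonormal basis, then $\Delta u=\sum_j Lu(e_j)$.

We identify $(TM,J)$ with $T^{1,0}M$. For a vector field $W$, the tensor $\bar\partial W$ is then the $J$-antilinear part of $\nabla W$.

We use five general facts. Short proofs of (B) and (D) are recalled in the appendix.

**(A) Heat kernel bounds** [LY], [K]. We have $\int H=1$ and
$$c\,t^{-n}e^{-r^2/3t}\le H\le C\,t^{-n}e^{-r^2/5t},\qquad |\nabla\log H|\le C\big(t^{-1/2}+r/t\big).$$
With the usual cutoffs, these bounds justify the integrations by parts below. They also give $\int fH_y=f(y)$ for harmonic $f$ of polynomial growth, since the integral is independent of $t$.

**(B) The Cao–Ni inequality** [CN, Theorem 1.1]. We have $L\log H\ge-1/t$.

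**(C) Mean value and gradient estimates** [LS], [CY]. If $v\ge0$ is subharmonic and $f$ is harmonic, then
$$\sup_{B(x,R)}v\le CR^{-2n}\int_{B(x,2R)}v,\qquad \sup_{B(x,R)}|\nabla f|\le \frac CR\sup_{B(x,2R)}|f|.$$
The first estimate applies to $|f|^2$ and, by Bochner's formula, to $|\nabla f|^2$.

**(D) Three circles** [L1]. For $d\ge0$, let $\mathcal O_d$ be the space of holomorphic functions that are $O(r^{d+\epsilon})$ at infinity for every $\epsilon>0$. If $f\in\mathcal O_d$, then $R^{-d}\sup_{B(p,R)}|f|$ is nonincreasing in $R$.

Letting $R\to0$ shows that a nonzero $f\in\mathcal O_d$ vanishes to order at most $d$ at $p$. Hence $\dim\mathcal O_d<\infty$. Since $\mathcal O_d=\bigcap_{\epsilon>0}\mathcal O_{d+\epsilon}$, it follows that
$$\mathcal O_{d+\epsilon}=\mathcal O_d\quad\text{for all sufficiently small }\epsilon>0.\tag{1}$$
These spaces do not depend on the base point or on the scale of $g$.

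**(E) Hörmander's estimate** [D, Chapter VIII]. Let $E$ be the trivial line bundle or $TM$, and let $\gamma>0$ be a continuous function. Let $\Phi$ be a smooth function with $L\Phi\ge\gamma$, or a decreasing limit of such functions. For every smooth compactly supported section $\sigma$ of $E$ there is a holomorphic section $s$ with
$$\int|s-\sigma|^2e^{-\Phi}\le C\int|\bar\partial\sigma|^2\gamma^{-1}e^{-\Phi},$$
provided the right side is finite.

This is the $L^2$ theorem on a complete Kähler manifold for $(n,1)$-forms with values in $E\otimes\det TM$. That bundle is Nakano semipositive. For trivial $E$ this says $\operatorname{Ric}\ge0$. For $E=TM$ it is the pointwise inequality of Demailly and Skoda [D, Chapter VII]: if $E$ is Griffiths semipositive, then $E\otimes\det E$ is Nakano semipositive. Decreasing limits of weights are handled by Montel's theorem and Fatou's lemma.

## 3. Weights from the heat kernel

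Fix a pole $y$. The trace of (B) gives
$$\partial_t\log H=\Delta\log H+|\nabla\log H|^2\ge-n/t,$$
so $t^nH$ is nondecreasing in $t$. By (A), it is bounded and $|\nabla(t^nH)|\le Ct^{-1/2}$. It therefore increases to a constant $\kappa\in[c,C]$ as $t\to\infty$. Put $h=t^nH/\kappa$. Then
$$c\,e^{-r^2/3t}\le h\le Ce^{-r^2/5t},\qquad |\nabla h|\le Ct^{-1/2},\qquad h\nearrow1\ \text{ as }t\to\infty.\tag{2}$$

**Lemma 1.** *For $T>0$, the function*
$$u_T(x)=\int_T^\infty\big(h(y,t)-h(x,t)\big)\frac{dt}t$$
*is smooth and satisfies*
$$Lu_T\ge h(\cdot,T)/T,\tag{3}$$
$$h(y,T)\log(1+r^2/T)-C\le u_T\le\log(1+r^2/T)+C.\tag{4}$$

*Proof.* The integral converges by (2). The form $dH$ solves the heat equation on $1$-forms and is $O(t^{-n-1/2})$. Interior parabolic estimates on unit time intervals give the same decay, on compact sets, for all its spatial derivatives. Thus the integral converges in $C^\infty_{\rm loc}$, and the family $\{u_T\}_{T\ge1}$ is bounded in $C^\infty_{\rm loc}$.

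By (B), $Lh\ge h\,L\log h\ge-h/t$. Given $e=e_1$, apply this in the other $n-1$ complex directions. Since $\Delta h=\partial_th-nh/t$, we get
$$Lh(e_1)=\Delta h-\sum_{j\ge2}Lh(e_j)\le\Delta h+\frac{n-1}{t}h=t\,\partial_t\Big(\frac ht\Big).$$
Hence $Lu_T\ge-\int_T^\infty\partial_t(h/t)\,dt=h(\cdot,T)/T$, which is (3).

For (4), let $r=r(x)$. The range $t\ge T+r^2$ contributes at most $Cr\int_{T+r^2}^\infty t^{-3/2}dt\le C$ in absolute value. On the remaining range we have $h(y,T)\le h(y,t)\le1$ and
$$0\le\int_T^{T+r^2}h(x,t)\frac{dt}t\le C\int_0^{r^2}e^{-r^2/5t}\frac{dt}t+\log2\le C.\qquad\square$$

We need two variants of this weight. One has a pole, and the other has a polynomial lower bound on its Levi form.

**Lemma 2.** (a) *There is a decreasing limit $\psi_y$ of smooth plurisubharmonic functions, continuous away from $y$, such that*
$$\psi_y\le\log\rho+C\ \text{ on }M,\qquad \psi_y\le c_0\log r+C\ \text{ if }r\le1,\qquad\psi_y\ge-C\ \text{ if }r\ge\tfrac14,$$
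*where $c_0=c_0(n,\theta)>0$.*

(b) *For each $\delta>0$ there is a smooth function $\phi$ with*
$$L\phi\ge c\rho^{-1-\delta},\qquad h(y,1)\log\rho-C\le\phi\le\log\rho+C.$$

*Proof.* (a) The function $u_1-\int_T^1h(\cdot,t)\,dt/t$ differs from $u_T$ by a constant, so it is plurisubharmonic. As $T\downarrow0$ it decreases to
$$\psi_y=u_1-\int_0^1h(\cdot,t)\frac{dt}t.$$
By (2), the last integral is at least $c\int_{r^2}^1dt/t$ if $r\le1$, and at most $C$ if $r\ge\frac14$. Now use (4).

(b) Put $\phi=\delta\int_1^\infty u_T\,T^{-1-\delta}dT$. For $T\ge1$ we have $\rho/T\le1+r^2/T\le\rho$, so (4) gives
$$h(y,1)\log\rho-\log T-C\le u_T\le\log\rho+C.$$
Averaging gives the bounds on $\phi$. By (2), $h(\cdot,T)\ge c$ when $T\ge\rho$. So (3) gives $L\phi\ge c\int_\rho^\infty T^{-2-\delta}dT\ge c\rho^{-1-\delta}$. $\square$

## 4. A proper embedding

**Proposition 3.** *There is $d=d(n,\theta)$ such that, for any basis $1,f_1,\dots,f_N$ of $\mathcal O_d$, the map $F=(f_1,\dots,f_N):M\to\mathbb C^N$ is a proper embedding.*

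*Proof.* Changing the basis changes $F$ by an affine isomorphism, so assume $F(p)=0$. Put $b=(2n+2)/c_0$ and $d=2b+1$.

Given $x\ne y$, rescale $g$ so that $\operatorname{dist}(x,y)=1$. We apply (E) with
$$\Phi=b(\psi_x+\psi_y)+u_1,\qquad\gamma=h(\cdot,1),$$
where $u_1$ and $h$ are based at $y$. For any $\sigma\in C_c^\infty(M)$ that is holomorphic near $x$ and $y$, we obtain a holomorphic function $f$ with
$$\int|f-\sigma|^2e^{-\Phi}\le C\int|\bar\partial\sigma|^2\gamma^{-1}e^{-\Phi}<\infty.\tag{5}$$

Since $\Phi\le d\log\rho_y+C$, (C) gives $f\in\mathcal O_d$. Near $x$ we have $e^{-\Phi}\ge c\,r_x^{-2n-2}$, and similarly near $y$. So $f-\sigma$ and its differential vanish at both points. Thus $\mathcal O_d$ realizes arbitrary $1$-jets at $x$ and $y$, and $F$ is an injective immersion.

For properness, take $y=p$. Choose $\sigma$ supported in $B(x,\frac12)$, equal to $1$ on $B(x,\frac14)$, and with $|\nabla\sigma|\le C$. Then $f(x)=1$ and $f(p)=0$. On the support of $\bar\partial\sigma$ we have $\Phi\ge-C$ and $\gamma\ge c$, so the right side of (5) is at most $C$. Hence $\int_{B(p,1/2)}|f|^2\le C$, and (C) gives $|\nabla f|\le C$ on $B(p,\frac18)$.

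Return to the original metric and suppose $R=\operatorname{dist}(x,p)\ge8$. Then $\sup_{B(p,1)}|f|\le C/R$. Write $f=\sum\alpha_if_i$. All norms on $\mathcal O_d$ are equivalent, so $|\alpha|\le K/R$ with $K$ independent of $x$. Therefore
$$1=|f(x)|\le K|F(x)|/R,$$
and $F$ is proper. $\square$

## 5. A contracting holomorphic vector field

From now on the base point is $p$. Put
$$S=\nabla^2\log H+\frac g{2t},\qquad \mathcal E(t)=t^2\int|S|^2H.$$

**Lemma 4.** $\liminf_{t\to\infty}\mathcal E(t)=0$.

*Proof.* Let $Q=\operatorname{tr}S=\Delta\log H+n/t$, which is nonnegative by (B), and let $q(t)=\int QH$. The heat equation gives
$$QH=\partial_t(H\log h)-\operatorname{div}(\log h\,\nabla H).$$
Since $-C(1+r^2/t)\le\log h\le0$, integration gives
$$\int_1^\infty q(t)\,dt\le-\int (H\log h)(\cdot,1)<\infty.$$
In particular, $\liminf_{T\to\infty}Tq(T)=0$.

Bochner's formula, applied to $\log H$, gives
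$$(\partial_t-\Delta)(t^2QH)=2t^2\big(|S|^2+\operatorname{Ric}(\nabla\log H,\nabla\log H)\big)H\ge2t^2|S|^2H.$$
As $t^2QH\ge0$, comparison with the Dirichlet problems on an exhaustion of $M$ yields
$$T^2(QH)(\cdot,T)\ge\int_{T/2}^Te^{(T-t)\Delta}\big(2t^2|S|^2H\big)\,dt.$$
The heat semigroup preserves integrals of nonnegative functions, so $T^2q(T)\ge2\int_{T/2}^T\mathcal E(t)\,dt$. Hence $\inf_{[T/2,T]}\mathcal E\le Tq(T)$. $\square$

Let $W=-2\nabla\log H(\cdot,1)$. On flat $\mathbb C^n$ this is the Euler field. In general $\nabla W=\mathrm{Id}-2S(\cdot,1)$, and the identity is $J$-linear. Together with (A), this gives
$$|\bar\partial W|\le C|S(\cdot,1)|,\qquad|W|^2\le C\rho.\tag{6}$$

**Proposition 5.** *Let $\delta,\eta>0$ and $a=n+1+3\delta$. After multiplying $g$ by a suitable constant, there is a holomorphic vector field $Z$ on $M$ with*
$$\int|Z-W|^2\rho^{-a}\le\eta^2.\tag{7}$$
*Here all quantities, including $W$, refer to the rescaled metric.*

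*Proof.* For the metric $g/\tau$, the numbers $\mathcal E(1)$ and $h(p,1)$ equal the original $\mathcal E(\tau)$ and $h(p,\tau)$. By Lemma 4 and (2), we can therefore make $\mathcal E(1)$ as small as we wish while keeping $h(p,1)\ge1-\delta/a$.

Take $\Phi=a\phi$ and $\gamma=c\rho^{-1-\delta}$, with $\phi$ from Lemma 2(b). Then
$$e^{-\Phi}\ge c\rho^{-a},\qquad\gamma^{-1}e^{-\Phi}\le C\rho^{1+\delta-(a-\delta)}=C\rho^{-n-\delta}.$$

For $R\ge1$, choose a smooth cutoff $0\le\chi\le1$ supported in $B(p,2R)$, equal to $1$ on $B(p,R)$, and with $|\nabla\chi|\le C/R$. Apply (E) to $\sigma=\chi W$. By (6), the resulting holomorphic field $Z$ satisfies
$$\int|Z-\chi W|^2\rho^{-a}\le C\int_{B(p,2R)}|S(\cdot,1)|^2+C\int_{\{R\le r\le2R\}}\rho^{-n-\delta}.$$
The first term is at most $Ce^{4R^2/3}\mathcal E(1)$, by the lower bound in (A). The second is at most $CR^{-2\delta}$. Also
$$\int|(1-\chi)W|^2\rho^{-a}\le C\int_{\{r\ge R\}}\rho^{-n-3\delta}\le CR^{-6\delta}.$$

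So the left side of (7) is at most $Ce^{4R^2/3}\mathcal E(1)+CR^{-2\delta}$. First choose $R$ large, and then choose the scale so that $\mathcal E(1)$ is small. $\square$

Fix $d$ as in Proposition 3. By (1), fix $\delta>0$ with $\mathcal O_{d+3\delta}=\mathcal O_d$. Neither choice depends on the scale of $g$.

**Proposition 6.** *If $\eta\in(0,1]$ is small enough, the field $Z$ of Proposition 5 maps $\mathcal O_d$ to itself, and all its eigenvalues on $\mathcal O_d/\mathbb C$ have positive real part.*

*Proof.* Work in the rescaled metric and write $H=H(\cdot,1)$. Let $f\in\mathcal O_d$ with $\sup_{B(p,1)}|f|=1$. By (D) and (C),
$$|f|\le R^d,\qquad|\nabla f|\le CR^{d-1}\qquad\text{on }B(p,R),\quad R\ge1.\tag{8}$$
By (6) and (7), $\int_{B(p,2R)}|Z|^2\le CR^{2a}$. The function $Zf$ is holomorphic, so (C) gives
$$\sup_{B(p,R)}|Zf|^2\le CR^{-2n+2a+2d-2}=CR^{2(d+3\delta)}.$$
Thus $Zf\in\mathcal O_{d+3\delta}=\mathcal O_d$.

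Now let $\lambda$ be an eigenvalue on $\mathcal O_d/\mathbb C$. Choose $f$, normalized as above, with $f(p)=0$ and $Zf=\lambda f+\text{const}$. Since $\int fH=f(p)=0$,
$$\int Z(|f|^2)H=2\operatorname{Re}\int(Zf)\bar fH=2\operatorname{Re}\lambda\int|f|^2H.\tag{9}$$

We compare this with the same integral for $W$. Integration by parts gives
$$\int W(|f|^2)H=-2\int\langle\nabla H,\nabla|f|^2\rangle=2\int H\,\Delta|f|^2=4\int|\nabla f|^2H\ge c.$$
The last inequality follows from the normalization of $f$, (C) and (A):
$$1\le\sup_{B(p,1)}|\nabla f|^2\le C\int_{B(p,2)}|\nabla f|^2\le C\int|\nabla f|^2H.$$
On the other hand, (7), (8) and Cauchy–Schwarz give
$$\Big|\int(Z-W)(|f|^2)H\Big|\le C\eta\Big(\int\rho^{a+2d}H^2\Big)^{1/2}\le C\eta.$$

These constants do not depend on $f$, $\eta$ or the scale. For $\eta<c/C$, the quantity in (9) is therefore positive, and $\operatorname{Re}\lambda>0$. $\square$

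## 6. Conclusion

**Lemma 7.** *Let $A$ be an $N\times N$ matrix whose eigenvalues have positive real part. Let $X\subset\mathbb C^N$ be a closed connected complex submanifold of dimension $n$, invariant under $e^{sA}$ for all $s\in\mathbb R$. Then some linear map $\mathbb C^N\to\mathbb C^n$ restricts to a biholomorphism $X\to\mathbb C^n$.*

*Proof.* Letting $s\to-\infty$ shows that $0\in X$. Choose linear coordinates in which $A=D+A'$, with $D$ diagonal, $A'$ nilpotent and $DA'=A'D$. We first show that $e^{sD}$ preserves $X$.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. Let $I_k\subset\mathcal P_k$ consist of those whose restriction to $X$ vanishes to order greater than $k$ at $0$. Composition with $e^{sA}$ preserves $I_k$. Hence so does its generator $\partial_A$, given by $(\partial_AP)(z)=dP_z(Az)$.

On $\mathcal P_k$, the operator $\partial_D$ is diagonal, $\partial_{A'}$ is nilpotent, and the two commute. So $\partial_D$ is the semisimple part of $\partial_A$, and is a polynomial in $\partial_A$. It follows that composition with $e^{sD}$ preserves $I_k$.

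Apply this to the Taylor polynomials of a holomorphic germ $\varphi$ at $0$ that vanishes on $X$. We find that $(\varphi\circ e^{sD})|_X$ vanishes to infinite order at $0$, and hence near $0$. Taking for $\varphi$ the local defining functions of $X$ shows that the analytic set $\{x\in X:e^{sD}x\in X\}$ has nonempty interior in $X$. So it is all of $X$.

Choose $n$ of the coordinates whose differentials are independent on $T_0X$, and let $\pi:X\to\mathbb C^n$ be the projection onto them. It maps a neighbourhood $U$ of $0$ in $X$ biholomorphically onto a neighbourhood of $0$. Moreover $\pi\circ e^{sD}=e^{sD_0}\circ\pi$, where $D_0$ is the corresponding diagonal block of $D$.

As $s\to-\infty$, any two points of $X$ are carried into $U$ by $e^{sD}$, so $\pi$ is injective. Any point of $\mathbb C^n$ is carried into $\pi(U)$ by $e^{sD_0}$, so $\pi$ is surjective. Thus $\pi$ is a biholomorphism. $\square$

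*Proof of the Theorem.* Take $Z$ from Proposition 6. It kills constants and is invertible on $\mathcal O_d/\mathbb C$. So $\mathcal O_d=\mathbb C\oplus V$, where $V$ is the sum of the generalized eigenspaces for the nonzero eigenvalues.

By Proposition 3, a basis of $V$ gives a proper embedding $F:M\to\mathbb C^N$. By Proposition 6, $ZF=AF$ for a matrix $A$ whose eigenvalues have positive real part. The linear field $z\mapsto Az$ is therefore tangent to the closed submanifold $F(M)$, and its flow preserves $F(M)$.

Lemma 7 now gives a biholomorphism $\pi\circ F:M\to\mathbb C^n$ with components in $\mathcal O_d$. $\blacksquare$

## Appendix. Proofs of (B) and (D)

These results of Cao–Ni and Liu follow directly from the maximum principle. At a cut point we use Calabi's trick: replace $r$ by the upper support function $r(z)+\operatorname{dist}(z,\cdot)$, where $z$ is close to the base point on a minimizing geodesic.

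**Proof of (B).** Put $l=\log H$, $\mathcal L=\partial_t-\Delta-2\nabla_{\nabla l}$ and $w=-\min_eLl(e)$. At a given point, diagonalize $(l_{i\bar j})$ in a unitary frame with $l_{1\bar1}$ smallest, so that $w=-2l_{1\bar1}$. Differentiating $\partial_tl=\Delta l+|\nabla l|^2$ gives
$$\tfrac12\mathcal L\,l_{1\bar1}=\sum_kR_{1\bar1k\bar k}(l_{k\bar k}-l_{1\bar1})+\sum_{k,m}R_{1\bar1k\bar m}l_{\bar k}l_m+\sum_k|l_{1k}|^2+l_{1\bar1}^2\ \ge\ l_{1\bar1}^2.$$
Extending the frame by radial parallel transport gives a smooth lower support function for $w$ that satisfies $\mathcal Lw\le-w^2$ at the point.

Fix $0<s<T$ and $0<\epsilon<1$. Let $\chi=\xi(\epsilon\log\rho)^2$, where $\xi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By (A), $|\nabla l|\le C_s\sqrt\rho$ for $t\ge s$. Laplacian comparison then gives $\mathcal L\chi+2|\nabla\chi|^2/\chi\le C_s\epsilon$ where $\chi>0$.

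At a positive maximum of $G=(t-s)\chi w$ on $M\times[s,T]$ we have $\nabla w=-w\nabla\chi/\chi$, and so
$$0\le\mathcal LG\le w\,(1-G+C_sT\epsilon).$$
Thus $G\le1+C_sT\epsilon$. Letting $\epsilon\to0$ and then $s\to0$ gives $w\le1/t$. $\square$

**Proof of (D).** Let $0\ne f\in\mathcal O_d$ and $\zeta(r)=(d+\epsilon)\log r-\epsilon/r$. Then $\zeta'>0$ and $\zeta''+\zeta'/r=-\epsilon/r^3<0$. The second variation formula and nonnegative holomorphic sectional curvature give $\nabla^2r(J\nabla r,J\nabla r)\le1/r$. Hence $L(\zeta(r))(\nabla r)<0$.

Since $L\log|f|=0$ where $f\ne0$, the function $\log|f|-\zeta(r)$ has no local maximum away from $p$. It tends to $-\infty$ at infinity, so its maximum on $\{r\ge R\}$ is attained on $\{r=R\}$. Letting $\epsilon\to0$ gives $|f|\le(r/R)^d\sup_{B(p,R)}|f|$ for $r\ge R$. $\square$
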